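\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\sc Uniqueness for nonlinear Fokker--Planck--Kolmogorov equations\\
with degenerate solution-dependent diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3ex

We prove uniqueness theorems for nonlinear Fokker--Planck--Kolmogorov equations whose diffusion matrix depends on the solution, with no ellipticity or bracket condition. If the solution affects the intensity of the noise but not its directions, interaction kernels with modulus of continuity $|\log r|^{-p}$ guarantee uniqueness exactly when $p>1/2$. If the directions can change, we find the critical order of the Zolotarev metric.

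\vskip 3ex

\section{\sc Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{e1}
\partial_t\mu_t=\partial_{x_i}\partial_{x_j}\bigl(a^{ij}(\mu_t,x,t)\mu_t\bigr)
-\partial_{x_i}\bigl(b^i(\mu_t,x,t)\mu_t\bigr),\quad \mu_0=\nu,
\end{equation}
for a flow of probability measures on $\R^d$. The matrix $A=(a^{ij})$ is symmetric and non-negative definite, depends on the unknown measure, and may have any rank. Our goal is to determine how regular the dependence on the measure must be for the solution to be unique. For coefficients built from integrals $\int\Phi(x,y,t)\,\mu(dy)$, this is a question about the regularity of the kernel $\Phi$ in $y$.

The classical theory (Funaki \cite{Fu}, Sznitman \cite{Sz}) allows any degeneracy, but asks that $\sqrt A$ and $b$ be Lipschitz, or nearly so, in a Kantorovich metric. In terms of kernels this means one derivative in $y$. If $A$ does not depend on the solution, the drift may have a measurable kernel in the directions of the noise, see \cite{MV}, \cite{PRV}. Manita, Romanov and Shaposhnikov \cite{MRS} used Holmgren's method to treat unbounded coefficients in three cases: $A$ is non-degenerate and independent of $\mu$, degenerate and independent of $\mu$, or non-degenerate and dependent on $\mu$. In the fourth case they showed that even $A=\int|y|\,d\mu$ produces several solutions. They observed that two bounded derivatives of the kernel restore uniqueness for smooth bounded coefficients, and proposed to study unbounded kernels by means of Zolotarev's metric. Later work on \eqref{e1}, including the entropy estimates of \cite{BRS}, is surveyed in \cite{BS}.

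As far as we know, diffusion kernels below the Lipschitz class have been treated only for elliptic or hypoelliptic equations. For uniformly elliptic $A$, Chaudru de Raynal and Frikha \cite{CF} admit H\"older kernels, and Huang, Ren and Wang \cite{HRW} admit more general concave moduli of continuity. The result closest to ours is due to Pascucci and Rondelli \cite{PR}. They prove well-posedness with H\"older kernels for kinetic equations in which a linear drift spreads the noise under H\"ormander's condition, and they leave weaker moduli for future research. Regularity in $x$ also matters: a degenerate equation with H\"older $\sqrt A$ can have several solutions even when $\sqrt A$ is Lipschitz in the measure \cite{BNP}.

We show that hypoellipticity is not needed. What matters is the size of $A(\mu)-A(\sigma)$ relative to $A$ itself.

\smallskip
1) Suppose that the increments of the coefficients in $\mu$ are dominated by the quadratic form of $A$. Then uniqueness holds for kernels with modulus of continuity $|\log r|^{-p}$, $p>1/2$, and in particular for all H\"older kernels. If $\nu$ has a density in some $L^q$, $q>1$, Borel kernels suffice (Theorem \ref{th1}). For $p=1/2$ and singular $\nu$ uniqueness can fail, even with coefficients smooth in $x$ (Theorem \ref{th4}).

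2) If the rank or the range of $A$ varies with $\mu$, we measure this by an order $s\in(0,2]$. For example, the order is $s\in[1,2]$ if $A^{s/2}$ is Lipschitz in $\mu$. Uniqueness holds for the Zolotarev metric of any order $\alpha>s$ (Theorem \ref{th2}) and fails for every $\alpha<s$ (Example \ref{ex-s}). It also holds for $\alpha=s=2$ (Theorem \ref{th3}), which answers the question in \cite{MRS} for $\sqrt A$ and $b$ of linear growth.
\smallskip

The coefficients are only measurable in time, $\sqrt A$ and $b$ may grow linearly in $x$, and the kernels may grow polynomially in $y$. We require two derivatives of $A$ in $x$ and one or two derivatives of $b$. Thus our theorems do not contain those of \cite{CF}, \cite{HRW}, \cite{PR}, where less regularity in $x$ is allowed, and they do not cover rough kernels of convolution type. The borderline $\alpha=s<2$, which for $s=1$ is the classical Lipschitz situation, is not considered.

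Let us explain the method. Holmgren's argument requires bounds for the second derivatives of the solution to the adjoint problem, and we have no such bounds for rough terminal data. Instead, given two solutions $\mu$ and $\sigma$, we join their operators by a complex line,
$$
L^z=\tfrac12(L_\mu+L_\sigma)+z(L_\mu-L_\sigma).
$$
Add a viscosity $\rho^2$, mollify the initial measure at scale $\rho$, and let $F_\rho(z)$ be the integral of a test function with modulus of continuity $\omega$ against the resulting solution. Suppose that the relative size of $L_\mu-L_\sigma$ is $\delta$. An estimate in $L^{1+\theta}$ with $\theta\approx1/|\log\rho|$ shows that $F_\rho$ is holomorphic and bounded in a disc of radius about $\delta^{-1}|\log\rho|^{-1/2}$. For real $z$ there is a diffusion process, and a change of $\rho$ to a smaller scale changes $F_\rho(z)$ by $O(\omega(\rho))$. The two-constants theorem turns these two facts into a bound containing the \emph{product} $\delta\,\omega(\rho)$. We then sum over the scales. The $L^{1+\theta}$ estimate is a weighted form of the known dissipativity computation for operators with complex coefficients, see Cialdea and Maz'ya \cite{CM}.

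We turn to the definitions. Fix $m\ge0$ and put
$$
V(x)=(1+|x|^2)^{1/2},\qquad \ell(r)=\log(e/r)\quad(0<r\le1).
$$
The coefficients are defined on probability measures that integrate $V^{m+2}$. Let $\mathcal M_T$ be the class of flows $(\mu_t)_{t\in[0,T]}$ of such measures with $\sup_t\int V^{m+2}d\mu_t<\infty$. Write
$$
L_{\mu,t}u=a^{ij}(\mu,x,t)\partial_{x_i}\partial_{x_j}u+b^i(\mu,x,t)\partial_{x_i}u .
$$
A flow from $\mathcal M_T$ is a solution to \eqref{e1} if the coefficients evaluated along it are Borel in $(x,t)$ and
$$
\int\varphi\,d\mu_t=\int\varphi\,d\nu+\int_0^t\!\!\int L_{\mu_\tau,\tau}\varphi\,d\mu_\tau\,d\tau
\qquad\text{for all }\varphi\in C_0^\infty(\R^d),\ t\in[0,T].
$$

We use the moduli $\omega=\ell^{-p}$, $p>0$, and $\omega(r)=r^\alpha$, $0<\alpha\le2$. For $\omega=\ell^{-p}$ and for $\alpha\le1$ we set $k=1$ and let $\F_\omega$ consist of the functions $f$ such that
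$$
|f|\le V^m,\qquad |f(x)-f(y)|\le\omega(|x-y|)V^m(x)\quad\text{for }|x-y|\le1 .
$$
For $1<\alpha\le2$ we set $k=2$ and define $\F_\omega$ by
$$
|f|,\ |\nabla f|\le V^m,\qquad |\nabla f(x)-\nabla f(y)|\le|x-y|^{\alpha-1}V^m(x)\quad\text{for }|x-y|\le1 .
$$
The corresponding metric is
$$
w_\omega(\mu,\sigma)=\sup_{f\in\F_\omega}\int f\,d(\mu-\sigma).
$$
For $\omega(r)=r^\alpha$ it is a weighted inhomogeneous version of Zolotarev's metric of order $\alpha$ \cite{Zo}. We also use the weighted variation $w_{\rm var}(\mu,\sigma)=\int V^m\,d|\mu-\sigma|$, for which we set $k=1$.

An operator $L=a^{ij}\partial_{x_i}\partial_{x_j}+b^i\partial_{x_i}$ can be written as
$$
Lu=\Div(A\nabla u)+\langle h,\nabla u\rangle,\qquad h^i=b^i-\partial_{x_j}a^{ij}.
$$
With derivatives in $x$ understood in the Sobolev sense, put
\begin{gather*}
\|L\|_0=\|V^{-2}A\|_\infty+\|V^{-1}b\|_\infty,\\
\|L\|_1=\|L\|_0+\|V^{-1}DA\|_\infty+\|D^2A\|_\infty+\|Db\|_\infty,\qquad
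\|L\|_2=\|L\|_1+\|D^2b\|_\infty .
\end{gather*}
Let $L^0,L^1$ have diffusion matrices $A^0,A^1\ge0$ and let $s\in[0,2]$. We denote by $\Delta_s(L^0,L^1)$ the least $\delta\ge\|L^1-L^0\|_k$ such that
\begin{equation}\label{order}
|\langle(A^1-A^0)\xi,\xi\rangle|\le\delta\rho^{-s}\langle B_\rho\xi,\xi\rangle,\qquad
|\langle h^1-h^0,\xi\rangle|\le\delta\rho^{-s}\langle B_\rho\xi,\xi\rangle^{1/2}
\end{equation}
for all $x,\xi\in\R^d$ and $\rho\in(0,1]$, where
$$
B_\rho=\tfrac12(A^0+A^1)+\rho^2V^2I .
$$
For time-dependent operators, bounds on $\|L\|_k$ and $\Delta_s$ are meant to hold for every $t$.

Section 2 contains estimates for real diffusions, and Section 3 the complex perturbation argument. The uniqueness theorems are proved in Sections 4 and 5. Section 6 shows that their exponents are sharp.

\section{\sc Approximation lemma}

In this section and the next one the operators are linear, their coefficients are Borel on $\R^d\times[0,T]$, and $T\le1$. The letter $C$ stands for constants depending only on $d,m,s,\omega$ and a bound $K$ for the norms of the operators.

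Let $A\ge0$ and $\|L\|_1\le K$. Then $\sqrt A$ is Lipschitz in $x$ with constant $C$ (apply \cite[Theorem 5.2.3]{SV} to mollifications of $A$). Hence the equation
$$
dX_t=\sqrt{2A(X_t,t)}\,d\mathsf W_t+b(X_t,t)\,dt,\qquad X_0=x,
$$
has a unique strong solution, and $\E V^q(X_t)\le C_qV^q(x)$ for all $q\ge0$. We write $P_tf(x)=\E f(X_t)$. By the superposition principle \cite[Theorem 2.5]{Tr}, every weakly continuous probability solution of $\partial_t\mu_t=L^*\mu_t$ with $|A|+|b|\in L^1(\mu_t\,dt)$ consists of the marginals of a solution to the martingale problem for $L$. Consequently every solution from $\mathcal M_T$ of this linear equation satisfies
\begin{equation}\label{sup}
\int f\,d\mu_t=\int P_tf\,d\mu_0\qquad\text{if }|f|\le V^m .
\end{equation}

Let $\eta$ be a smooth even probability density supported in the unit ball, let $\eta_r(x)=r^{-d}\eta(x/r)$, and let $\eta_0$ be the Dirac measure at $0$. Our viscosity operator is
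$$
\Lambda u=\Div(V^2\nabla u)=V^2\Delta u+2\langle x,\nabla u\rangle .
$$

\begin{lemma}\label{lem1}
Let $A\ge0$, $\|L\|_k\le K$, $f\in\F_\omega$ and $0<\rho\le1$. Let $P^{(\kappa)}_t$ correspond to $L+\kappa\Lambda$.

{\rm(i)} If $0\le\kappa\le\rho^2$ and $0\le r\le\rho$, then $|\eta_r*P_t^{(\kappa)}f-P_tf|\le C\omega(\rho)V^{m+2}$.

{\rm(ii)} If $t\le\rho^2$, then $|P_tf-f|\le C\omega(\rho)V^{m+2}$.

{\rm(iii)} If $\omega(r)=r^2$ and $P'_t$ corresponds to an operator $L'$ with $A'\ge0$, $\|L'\|_1\le K$, then
$$
|P'_tf-P_tf|\le CV^{m+2}\int_0^t\|L'_\tau-L_\tau\|_0\,d\tau .
$$
\end{lemma}

\begin{proof}
The function $f_\rho=\eta_\rho*f$ satisfies $|f-f_\rho|\le C\omega(\rho)V^m$. By the moment bounds it is enough to prove (i) and (ii) with $f_\rho$ in place of $f$.

Let $k=1$. Then $|\nabla f_\rho|\le C\omega(\rho)\rho^{-1}V^m$, and so
\begin{equation}\label{lip}
|f_\rho(x)-f_\rho(x')|\le C\omega(\rho)\rho^{-1}\bigl(V^m(x)+V^m(x')\bigr)|x-x'| .
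\end{equation}
Let $X$ start from $x$. With an independent Wiener process $\mathsf W'$, solve
$$
dX'=\sqrt{2A(X',t)}\,d\mathsf W+\sqrt{2\kappa}\,V(X')\,d\mathsf W'+\bigl(b(X',t)+2\kappa X'\bigr)dt
$$
from any point within distance $\rho$ of $x$. The generator of $X'$ is $L+\kappa\Lambda$. It\^o's formula and Gronwall's inequality give $\E|X_t-X'_t|^2\le C\rho^2V^2(x)$. Also $\E|X_t-x|^2\le CtV^2(x)$. Now (i) and (ii) follow from \eqref{lip} and the Cauchy inequality.

Let $k=2$. We claim that if $g$ is smooth and $|g|+|\nabla g|+|D^2g|\le V^m$, then the estimate in (iii) holds for $g$ and
\begin{equation}\label{second}
|P_tg(x+y)+P_tg(x-y)-2P_tg(x)|\le C|y|^2V^m(x),\qquad |y|\le1 .
\end{equation}
Using cut-off functions and dominated convergence, we may assume that $g$ has compact support. Mollify $A$ and $b$ in $(x,t)$, multiply them by a cut-off function $\chi(x/n)\ge0$, and add $I/n$ to the matrix. We obtain uniformly elliptic operators $L^n$ whose coefficients are bounded with all derivatives. They satisfy $\|L^n\|_2\le C$, and for almost every $t$ their coefficients converge to those of $L$ at every $x$.

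Let $u=u^n$ be the solution of $\partial_\tau u+L^nu=0$, $u|_{\tau=t}=g$, that is bounded with all derivatives. Subscripts will denote derivatives in $x$. Writing $A,b$ for $A^n,b^n$ in this paragraph, we have
\begin{align*}
(\partial_\tau+L^n)u_l&=-\tr(A_lD^2u)-\langle b_l,\nabla u\rangle,\\
(\partial_\tau+L^n)u_{lj}&=-\tr(A_lD^2u_j)-\tr(A_jD^2u_l)+O(|\nabla u|+|D^2u|).
\end{align*}
Oleinik's inequality \cite[Lemma 3.2.3]{SV} states that $(\tr A_lM)^2\le C\tr(MAM)$ for symmetric matrices $M$, with a constant depending only on $d$ and $\|D^2A\|_\infty$. Put
$$
U=|\nabla u|^2+|D^2u|^2,\qquad
\Gamma=\tr(D^2u\,A\,D^2u)+\sum_j\tr(D^2u_j\,A\,D^2u_j).
$$
Then $(\partial_\tau+L^n)U\ge2\Gamma-C\sqrt{\Gamma U}-CU\ge-CU$. It\^o's formula for the diffusion generated by $L^n$ and the moment bound give $U\le CV^{2m}$, uniformly in $n$.

Now let $X'$ be the diffusion generated by $L'$ and started from $x$. Then
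$$
|P'_tg(x)-u^n(x,0)|=\Bigl|\E\int_0^t(L'-L^n)u^n(X'_\tau,\tau)\,d\tau\Bigr| .
$$
By dominated convergence, the upper limit of the right-hand side is at most $CV^{m+2}(x)\int_0^t\|L'_\tau-L_\tau\|_0\,d\tau$. Taking $L'=L$ we see that $u^n(x,0)\to P_tg(x)$. This gives \eqref{second}, and for general $L'$ it gives the estimate in (iii). The claim is proved.

Finally, $|f_\rho|+|\nabla f_\rho|+|D^2f_\rho|\le C\omega(\rho)\rho^{-2}V^m$, so the claim applies to a multiple of $f_\rho$. The choice $L'=L+\kappa\Lambda$, together with \eqref{second} and the evenness of $\eta$, gives (i). The choice $L'=0$ gives (ii). If $\omega(r)=r^2$, we obtain (iii) as $\rho\to0$.
\end{proof}

\section{\sc Complex perturbations of the coefficients}

Let $L^0,L^1$ be operators such that
\begin{equation}\label{pair}
A^0,A^1\ge0,\qquad\|L^0\|_k,\ \|L^1\|_k\le K,\qquad\Delta_s(L^0,L^1)\le\delta,
\end{equation}
where $\delta>0$. For $z\in\mathbb C$ and $0<\rho\le1$ put
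$$
L^{z,\rho}=\tfrac12(L^0+L^1)+z(L^1-L^0)+\rho^2\Lambda,\qquad\lambda=\delta\rho^{-s}.
$$
If $|z|\le1/(2\lambda)$, then $\|L^{z,\rho}\|_k\le C$, because $\lambda\ge\delta\ge\|L^1-L^0\|_k$. If in addition $z$ is real, the diffusion matrix of $L^{z,\rho}$ is at least $B_\rho/2$. For $z=\pm1/2$ we get the operators $L^1+\rho^2\Lambda$ and $L^0+\rho^2\Lambda$, which generate diffusions whatever the value of $\lambda$.

For $0<\theta\le1/(d+1)$ put
$$
W=V^{(1+\theta)m+(d+1)\theta},\qquad |u|_\theta=\Bigl(\int|u|^{1+\theta}W\,dx\Bigr)^{1/(1+\theta)} .
$$
By H\"older's inequality, for every Borel set $Q$,
\begin{equation}\label{hold}
\int_Q|u|V^m\,dx\le|u|_\theta\Bigl(\int_QV^{-d-1}dx\Bigr)^{\theta/(1+\theta)}\le C|u|_\theta .
\end{equation}

\begin{lemma}\label{lem2}
Let $u_0$ be a probability density with $|u_0|_\theta<\infty$. For $|z|<\sqrt\theta/(2\lambda)$ and $t\in[0,T]$ there are functions $u^z_t$ on $\R^d$ with the following properties.

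{\rm(i)} $|u_t^z|_\theta\le e^{Ct}|u_0|_\theta$, where $C$ does not depend on $\theta,\rho,\delta,z$.

{\rm(ii)} If $f$ is Borel and $|f|\le V^m$, then $\int fu^z_t\,dx$ is holomorphic in $z$.

{\rm(iii)} For real $z$, the function $u^z_t$ is the density at time $t$ of the diffusion with generator $L^{z,\rho}$ and initial density $u_0$.
\end{lemma}

\begin{proof}
We first construct $u^z$, linearly in $u_0$, for all bounded functions $u_0$ with compact support. Write
$$
B=B_\rho,\qquad S=A^1-A^0,\qquad h=\tfrac12(h^0+h^1),\qquad g=h^1-h^0,
$$
and $|\xi|_B^2=\langle B\xi,\xi\rangle$. Since $S$ is symmetric, \eqref{order} gives for real vectors $\xi,\zeta$
\begin{equation}\label{rel}
|\langle S\xi,\zeta\rangle|\le\lambda|\xi|_B|\zeta|_B,\qquad|\langle g,\zeta\rangle|\le\lambda|\zeta|_B .
\end{equation}
We extend $\langle\cdot,\cdot\rangle$ to complex vectors bilinearly.

\emph{Step 1. Construction.} Let $\mathcal H$ be the complex space $L^2(W\,dx)$ and let $\mathcal V=\{u\in\mathcal H:\ V|\nabla u|\in\mathcal H\}$. The forward equation for $L^{z,\rho}$ corresponds to the form
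$$
\mathfrak a_z(u,v)=\int\bigl\langle(B+zS)\nabla u-u(h+zg),\nabla(\bar vW)\bigr\rangle\,dx .
$$
We have $|B+zS|\le CV^2$, $|h+zg|\le CV$, $|\nabla W|\le CW/V$ and
$$
\re\langle(B+zS)\nabla u,\nabla\bar u\rangle\ge\tfrac12\rho^2V^2|\nabla u|^2 .
$$
So the form is bounded on $\mathcal V$, and it becomes coercive after adding a multiple of the scalar product of $\mathcal H$, uniformly in $t$. Let $\mathcal A_z$ be the associated operator. By Lions' theorem for such forms \cite[Chapter 3, \S4]{LM}, the map $u\mapsto(\partial_tu+\mathcal A_zu,\,u|_{t=0})$ is an isomorphism
$$
L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')\to L^2(0,T;\mathcal V')\times\mathcal H .
$$
It is affine in $z$, so its inverse is holomorphic. Let $u^z$ be the preimage of $(0,u_0)$. Then $z\mapsto u_t^z\in\mathcal H$ is holomorphic for each $t$.

The same construction works with any higher power of $V$ in place of $W$, and by uniqueness it gives the same function. Hence all moments of $|u^z_t|$ are bounded in $t$. Let $z$ be real and let $u_0$ be a probability density. Then $u^z$ is real. Testing with its negative part shows that $u^z\ge0$, and testing with cut-off functions shows that the mass is conserved. So (iii) follows from \eqref{sup}.

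\emph{Step 2. The estimate.} For $\varepsilon>0$ put
$$
\psi(r)=(r^2+\varepsilon^2)^{(\theta-1)/2},\qquad
\beta(r)=1+\frac{r\psi'(r)}{\psi(r)}\in[\theta,1],
$$
$$
\Psi(r)=\int_0^ry\psi(y)\,dy,\qquad \Xi(r)=\int_0^ry\psi(y)\beta(y)\,dy .
$$
Then $0\le\Xi\le\Psi$. Since $\psi$ decreases, also $r^2\psi(r)\le2\Psi(r)$. Let $u=u_t^z$, $r=|u|$ and $v=\psi(r)u$. The map $u\mapsto v$ is smooth and Lipschitz on $\mathbb C$. Therefore $v\in L^2(0,T;\mathcal V)$ and
$$
\frac d{dt}\int\Psi(r)W\,dx=-\re\mathfrak a_z(u,v).
$$
On $\{u\ne0\}$ write $\nabla u=(u/r)(\xi+i\zeta)$ with real vectors $\xi=\nabla r$ and $\zeta$. Almost everywhere on $\{u=0\}$ we have $\nabla u=0$, and there we put $\xi=\zeta=0$. With $n=\nabla W/W$ we have, on $\{u\neq0\}$,
$$
\nabla(\bar vW)=W\psi\,(\bar u/r)\,(\beta\xi+rn-i\zeta).
$$
Let $z=z'+iz''$, $B'=B+z'S$ and $h'=h+z'g$. Multiplying out, we find that $\re\mathfrak a_z(u,v)=\int(I_1+I_2)\psi W\,dx$, where
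\begin{align*}
I_1&=\beta\langle B'\xi,\xi\rangle+\langle B'\zeta,\zeta\rangle
+z''(1-\beta)\langle S\xi,\zeta\rangle-z''r\langle Sn+g,\zeta\rangle,\\
I_2&=r\langle B'n,\xi\rangle-r\beta\langle h',\xi\rangle-r^2\langle h',n\rangle .
\end{align*}
We have $B'\ge B/2$, $|z''|\lambda\le\sqrt\theta/2$ and $|n|_B\le C$. By \eqref{rel},
$$
I_1\ge\frac\theta2|\xi|_B^2+\frac12|\zeta|_B^2-\frac{\sqrt\theta}2|\xi|_B|\zeta|_B-Cr|\zeta|_B
\ge\frac14|\zeta|_B^2-Cr|\zeta|_B\ge-Cr^2 .
$$
Next, $r\psi\xi=\nabla\Psi(r)$ and $r\psi\beta\xi=\nabla\Xi(r)$. Integration by parts gives
$$
\int I_2\psi W\,dx=\int\bigl[-\Psi\Div(B'\nabla W)+\Xi\Div(Wh')-r^2\psi\langle h',\nabla W\rangle\bigr]dx .
$$
There is no contribution from infinity, because $|B'\nabla W|+|Wh'|\le CVW$ and $\Psi(r)W$ is integrable. The bound $\|L^{z',\rho}\|_1\le C$ implies
$$
|\Div(B'\nabla W)|+|\Div(Wh')|+|\langle h',\nabla W\rangle|\le CW .
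$$
Altogether, $\frac d{dt}\int\Psi(r)W\,dx\le C\int\Psi(r)W\,dx$. We apply Gronwall's inequality and let $\varepsilon\to0$. Since $\Psi(r)$ increases to $r^{1+\theta}/(1+\theta)$, this proves (i).

\emph{Step 3. Conclusion.} Statement (ii) holds for compactly supported $f$ by Step 1. It extends to general $f$ because (i) and \eqref{hold} make the tails small uniformly in $z$. Finally, approximate a general density $u_0$ in the norm $|\cdot|_\theta$ by bounded probability densities with compact support. By (i), applied to differences, the solutions converge in this norm uniformly in $(z,t)$. By \eqref{hold}, all three properties pass to the limit.
\end{proof}

The next lemma is a form of the classical two-constants theorem.

\begin{lemma}\label{lem3}
Let $R>0$ and $0<\varepsilon\le1$. Let $G$ be defined in the disc $|z|<R$ and at the points $\pm1/2$. Suppose that $G$ is holomorphic with $|G|\le1$ in the disc, and that $|G|\le\varepsilon$ on $(-R,R)\cup\{\pm1/2\}$. Then
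$$
|G(1/2)-G(-1/2)|\le4e\,\varepsilon\ell(\varepsilon)/R .
$$
\end{lemma}

\begin{proof}
If $R<2\ell(\varepsilon)$, the trivial bound $2\varepsilon$ suffices. Let $R\ge2\ell(\varepsilon)$. In the upper half-disc the harmonic function $H(z)=\frac2\pi\arg\frac{R+z}{R-z}$ equals $0$ on the diameter and $1$ on the arc, and $H(z)\le2|z|/R$. The maximum principle gives $\log|G|\le(1-H)\log\varepsilon$. The lower half-disc is treated in the same way. Hence $|G(z)|\le e\varepsilon$ for $|z|\le R/(2\ell(\varepsilon))$. By Cauchy's estimate, $|G'(z)|\le4e\varepsilon\ell(\varepsilon)/R$ for $|z|\le R/(4\ell(\varepsilon))$, and this disc contains $[-1/2,1/2]$.
\end{proof}

We can now compare the transition operators $P^0_t$ and $P^1_t$ of $L^0$ and $L^1$. The bound is linear in $\delta$, although $f$ is rough and neither operator needs to have a smoothing property.

\begin{proposition}\label{prop}
Assume \eqref{pair}. Suppose that either $s=0$ and $\omega=\ell^{-p}$ with $p>1/2$, or $\omega(r)=r^\alpha$ with $s<\alpha\le2$. Then
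$$
|P^1_tf-P^0_tf|\le\delta\,\Omega(t)\,V^{m+2}\qquad\text{for all }f\in\F_\omega,\ t\in(0,T],
$$
where $\Omega$ is a non-decreasing function that depends only on $d,m,s,\omega,K$ and satisfies $\Omega(0+)=0$.
\end{proposition}

\begin{proof}
Fix $f$, $x$ and $t$. For $\rho\in(0,1]$ apply Lemma \ref{lem2} with
$$
u_0=\eta_\rho(\cdot-x),\qquad\theta=\frac1{(d+1)\ell(\rho)} .
$$
Then $|u_0|_\theta\le C\rho^{-d\theta}V^{m+1}(x)$ and $\rho^{-d\theta}\le e$. So $F_\rho(z)=\int fu_t^z\,dy$ is holomorphic and bounded by $CV^{m+1}(x)$ in the disc of radius
$$
R(\rho)=\frac{\rho^s}{2\delta\sqrt{(d+1)\ell(\rho)}} .
$$
This radius increases with $\rho$. For real $z$ in the disc, $F_\rho(z)=\eta_\rho*P_t^{z,\rho}f(x)$, where $P_t^{z,\rho}$ corresponds to $L^{z,\rho}$. We use this formula to define $F_\rho(\pm1/2)$ in all cases, and put $D_\rho=F_\rho(1/2)-F_\rho(-1/2)$. By Lemma \ref{lem1}(i),
$$
\lim_{\rho\to0}D_\rho=P^1_tf(x)-P^0_tf(x).
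$$

Let $\rho'\le\rho$, and let either $z\in(-R(\rho'),R(\rho'))$ or $z=\pm1/2$. Apply Lemma \ref{lem1}(i) to $L=L^{z,\rho'}$ twice, with $(\kappa,r)=(0,\rho')$ and with $(\kappa,r)=(\rho^2-\rho'^2,\rho)$. We get
$$
|F_{\rho'}(z)-F_\rho(z)|\le C\omega(\rho)V^{m+2}(x).
$$
Therefore Lemma \ref{lem3} applies to $G=(F_{\rho'}-F_\rho)/(CV^{m+2}(x))$ with $R=R(\rho')$ and $\varepsilon=\omega(\rho)$. It yields
\begin{equation}\label{step}
|D_{\rho'}-D_\rho|\le C\delta\,\Theta(\rho,\rho')V^{m+2}(x),\qquad
\Theta(\rho,\rho')=\omega(\rho)\,\ell(\omega(\rho))\,\frac{\sqrt{\ell(\rho')}}{\rho'^{\,s}} .
\end{equation}
If $t\le\rho^2$, parts (i) and (ii) of Lemma \ref{lem1}, applied to $L^{z,\rho}$, allow the same argument for $F_\rho-f(x)$. Thus
\begin{equation}\label{first}
|D_\rho|\le C\delta\,\Theta(\rho,\rho)V^{m+2}(x)\qquad\text{if }t\le\rho^2 .
\end{equation}

For $\omega=\ell^{-p}$ define $\rho_j$, $j\ge0$, by $\ell(\rho_j)=2^j$. Then
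$$
\Theta(\rho_j,\rho_{j+1})\le C(j+1)2^{-j(p-1/2)} .
$$
For $\omega(r)=r^\alpha$ take $\rho_j=2^{-j}$. Then
$$
\Theta(\rho_j,\rho_{j+1})\le C(j+1)^{3/2}2^{-j(\alpha-s)} .
$$
Both series converge. Let $J(t)$ be the largest $j$ with $t\le\rho_j^2$. We use \eqref{first} at the scale $\rho_{J(t)}$ and add the inequalities \eqref{step} for all smaller scales. This proves the proposition with $\Omega(t)=C\sum_{j\ge J(t)}\Theta(\rho_j,\rho_{j+1})$.
\end{proof}

\section{\sc Directions of the diffusion are independent of the solution}

We return to \eqref{e1}, with any $T>0$. Let $w$ be one of the metrics $w_\omega$, $w_{\rm var}$. We assume that for every $M$ there is $K$ such that the following conditions hold for all $t\in[0,T]$ and all probability measures with $\int V^{m+2}d\mu\le M$ and $\int V^{m+2}d\sigma\le M$.

\smallskip
(H1) $A(\mu,x,t)\ge0$ for all $x$, and $\|L_{\mu,t}\|_k\le K$.

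\smallskip
(H2) $\Delta_0(L_{\mu,t},L_{\sigma,t})\le Kw(\mu,\sigma)$.
\smallskip

Up to the value of $K$, condition (H2) says that $\|L_{\mu,t}-L_{\sigma,t}\|_k\le Kw(\mu,\sigma)$ and
\begin{align}
|\langle(A(\mu)-A(\sigma))\xi,\xi\rangle|&\le Kw(\mu,\sigma)\,\langle(A(\mu)+A(\sigma))\xi,\xi\rangle,\label{h2a}\\
|\langle h(\mu)-h(\sigma),\xi\rangle|&\le Kw(\mu,\sigma)\,\langle(A(\mu)+A(\sigma))\xi,\xi\rangle^{1/2}.\label{h2b}
\end{align}
The null space of $A$ may vary with $(x,t)$.

\begin{theorem}\label{th1}
Assume {\rm(H1)} and {\rm(H2)}. Then problem \eqref{e1} has at most one solution in $\mathcal M_T$ in each of the following cases:

{\rm(i)} $w=w_\omega$, where $\omega=\ell^{-p}$ and $p>1/2$;

{\rm(ii)} $w=w_{\rm var}$ and $\nu$ has a density in $L^q(\R^d)$ for some $q>1$.
\end{theorem}

The restriction on $\nu$ in (ii) cannot be dropped even for elliptic equations, by an example of G.~Zhao reproduced in \cite[Section 2]{PR}.

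\begin{example}
Let $Y_0,\dots,Y_n$ be Borel vector fields on $\R^d\times[0,T]$. Suppose that, uniformly in $t$, the field $Y_0$ is Lipschitz in $x$ with $Y_0(0,t)$ bounded, and $Y_1,\dots,Y_n$ are bounded in $W^{2,\infty}(\R^d)$. Consider
$$
L_{\mu,t}=\sum_{i,j=1}^nc^{ij}Y_iY_j+\sum_{j=1}^nc^jY_j+Y_0,
$$
$$
c^{ij}=\int\Phi^{ij}(x,y,t)\,\mu(dy),\qquad c^j=\int\Phi^j(x,y,t)\,\mu(dy).
$$
Let the matrix $(\Phi^{ij})$ be symmetric and uniformly positive definite. Let the kernels be Borel and twice continuously differentiable in $x$. Assume that the kernels and these derivatives, as functions of $y$, belong to a fixed multiple of $\F_\omega$, where $\omega=\ell^{-p}$, $p>1/2$. We have
$$
\langle A\xi,\xi\rangle=c^{ij}\langle Y_i,\xi\rangle\langle Y_j,\xi\rangle,\qquad
h=Y_0+\bigl(c^j-c^{ij}\Div Y_i-Y_ic^{ij}\bigr)Y_j .
$$
The functions $c^{ij},c^j$ and their derivatives up to order two are Lipschitz in $\mu$ for $w_\omega$, and $\sum_{j\ge1}\langle Y_j,\xi\rangle^2\le C\langle A\xi,\xi\rangle$. Hence (H1) and (H2) hold, and the solution is unique. Nothing is assumed about the brackets of the fields. For instance, in the variables $(x,v)$ one can take $Y_i=\partial_{v_i}$ and $Y_0=\langle F(x,v),\nabla_x\rangle$ with an arbitrary Lipschitz map $F$. The kinetic equation is the case $F=v$.

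If $\nu$ has a density in $L^q$, $q>1$, it is enough that the kernels and their derivatives in $x$ be bounded by $CV^m(y)$.

The theorem does not require a representation by vector fields. It applies in the same way to $L_{\mu,t}=\Div(cA_0\nabla)+Y_0$, where $c$ is a uniformly positive scalar coefficient of the above type and $A_0(x,t)\ge0$ is any matrix bounded in $W^{2,\infty}(\R^d)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mu,\sigma\in\mathcal M_T$ be two solutions. Choose $M$ and $K$ for these flows, and put $L^1_t=L_{\mu_t,t}$ and $L^0_t=L_{\sigma_t,t}$. For $\tau\le\min\{T,1\}$ let
$$
y(\tau)=\sup_{t\le\tau}w(\mu_t,\sigma_t)\le2M .
$$
If $y(\tau)>0$, then \eqref{pair} holds on $[0,\tau]$ with $s=0$ and $\delta=Ky(\tau)$.

(i) By \eqref{sup} and Proposition \ref{prop}, $y(\tau)\le KM\Omega(\tau)y(\tau)$. Choose $\tau$ so that $KM\Omega(\tau)<1$. Then $y(\tau)=0$. Since $\tau$ does not depend on the starting time, finitely many such steps cover $[0,T]$.

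(ii) Let $u_0$ be the density of $\nu$. Write $W=V^{(m+2)a}$, so that $a\le(m+1)/(m+2)$. By H\"older's inequality,
$$
\int u_0^{1+\theta}W\,dx\le\Bigl(\int u_0V^{m+2}dx\Bigr)^{a}\Bigl(\int u_0^{1+\theta/(1-a)}dx\Bigr)^{1-a}.
$$
We fix $\theta$ so small that $1+\theta/(1-a)\le q$. Then $|u_0|_\theta<\infty$.

Let $\varepsilon(\tau)$ be the supremum of $|u^z_t-u_0|_\theta$ over all $t\le\tau$, all $\rho$, all $\delta$ and pairs of operators satisfying \eqref{pair} with the given $K$, and all real $z$ allowed in Lemma \ref{lem2}. We claim that $\varepsilon(0+)=0$. Take any sequence of such functions $u^z_t$ with $t\to0$. The equation gives $|\int\varphi(u^z_t-u_0)\,dx|\le C_\varphi t$ for $\varphi\in C_0^\infty$, and $|u_t^z|_\theta\le e^{Ct}|u_0|_\theta$. So the sequence converges weakly to $u_0$ in $L^{1+\theta}(W\,dx)$ and the norms converge. By uniform convexity the sequence converges strongly, which proves the claim.

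Return to our pair $L^0,L^1$ on $[0,\tau]$. Let $u_t^{\pm1/2}$ be the densities of the diffusions generated by $L^{\pm1/2,\rho}$. They exist and obey the same bounds, by Lemma \ref{lem2} for the pairs $(L^1,L^1)$ and $(L^0,L^0)$ at $z=0$. For $f\in C_0^\infty$ with $|f|\le V^m$, apply Lemma \ref{lem3} to a fixed multiple of $\int f(u^z_t-u_0)\,dx$. The radius $R=\sqrt\theta/(2\delta)$ does not depend on $\rho$. For small $\tau$ and $t\le\tau$ we obtain
$$
\Bigl|\int f\bigl(u_t^{1/2}-u_t^{-1/2}\bigr)dx\Bigr|\le C'\delta\,\varepsilon(\tau)\ell(\varepsilon(\tau)),
$$
where $C'$ may depend on $\theta$ and $|u_0|_\theta$. As $\rho\to0$, the left-hand side tends to $|\int f\,d(\mu_t-\sigma_t)|$, by \eqref{sup} and Lemma \ref{lem1}(i) with $\omega(r)=r$. Thus
$$
y(\tau)\le C'K\varepsilon(\tau)\ell(\varepsilon(\tau))\,y(\tau),
$$
and $y(\tau)=0$ for small $\tau$.

The same passage to the limit in Lemma \ref{lem2}(i), repeated on time intervals of length at most $1$, shows that every $\mu_t$ has a density in $L^{1+\theta}$. Let $t_0$ be the supremum of those $t$ for which the solutions agree on $[0,t]$. They agree at $t_0$ by weak continuity. If $t_0<T$, the local result applies with initial measure $\mu_{t_0}$, which is a contradiction.
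\end{proof}

\begin{remark}\label{rem}
Once the flow $\mu_t$ is known, the associated McKean--Vlasov stochastic equation has coefficients that are Lipschitz in $x$. So it has pathwise uniqueness among solutions whose laws form a flow from $\mathcal M_T$.

If in case (i) the coefficients are Borel in $t$ and $K$ is independent of $M$, a solution exists. Indeed, all diffusions with $\|L\|_k\le K$ and initial law $\nu$ satisfy a common bound $\E V^{m+2}(X_t)\le M$ on $[0,T]$. The set of measures with this bound is weakly compact and $w_\omega$ is weakly lower semicontinuous on it, so it is complete for $w_\omega$. The map sending a flow to the solution of the frozen linear equation preserves $w_\omega$-continuity in time, by Lemma \ref{lem1}(ii). By Proposition \ref{prop} it is a contraction on successive time intervals of length $\tau$, where $KM\Omega(\tau)<1$.
\end{remark}

\section{\sc Directions of the diffusion depend on the solution}

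Now the solution may rotate the noise or switch it on and off. We keep (H1) and the convention on $M$ and $K$, and replace (H2) by the condition

\smallskip
(H$2_s$) $\Delta_s(L_{\mu,t},L_{\sigma,t})\le Kw_\omega(\mu,\sigma)$, where $\omega(r)=r^\alpha$.

\begin{theorem}\label{th2}
Let $0<s<\alpha\le2$. If {\rm(H1)} and {\rm(H$2_s$)} hold, then problem \eqref{e1} has at most one solution in $\mathcal M_T$.
\end{theorem}

For $\alpha=2$ no structural condition is needed.

\begin{theorem}\label{th3}
Let $\omega(r)=r^2$ and assume {\rm(H1)}. Suppose that
$$
\|L_{\mu,t}-L_{\sigma,t}\|_0\le KG(w_\omega(\mu,\sigma)),
$$
where $G$ is continuous and increasing, $G(0)=0$ and $\int_{0+}du/G(u)=\infty$. Then problem \eqref{e1} has at most one solution in $\mathcal M_T$.
\end{theorem}

The metric $Z_q$ proposed in \cite{MRS} is defined by the test functions with
$$
|\nabla f(x)-\nabla f(y)|\le|x-y|(1+|x|^q+|y|^q).
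$$
It is infinite for measures with different means, so one adds the normalization $|\nabla f(0)|\le1$. Then $Z_q\le Cw_\omega$ with $\omega(r)=r^2$ and $m=q+2$, and Theorem \ref{th3} applies to coefficients that are Lipschitz or Osgood in $Z_q$.

\begin{example}\label{ex-order}
(a) Let $1\le s<2$. Then (H$2_s$) holds if
$$
\|L_{\mu,t}-L_{\sigma,t}\|_k+\bigl\|V^{-s}\bigl(A(\mu)^{s/2}-A(\sigma)^{s/2}\bigr)\bigr\|_\infty\le Kw_\omega(\mu,\sigma).
$$
The second inequality in \eqref{order} follows from $|h^1-h^0|\le CV\|L^1-L^0\|_1$ and $s\ge1$. To check the first, put
$$
Q_\tau=(1-\tau)(A^0)^{s/2}+\tau(A^1)^{s/2},\qquad A_\tau=Q_\tau^{2/s},\qquad \varrho=\rho V .
$$
Let $\lambda_i$ be the eigenvalues of $A_\tau$. In an eigenbasis, the entries of $\partial_\tau A_\tau$ are those of $Q_1-Q_0$ multiplied by divided differences of the function $r^{2/s}$. Hence they are bounded by
$$
2|Q_1-Q_0|\max\{\lambda_i,\lambda_j\}^{1-s/2}
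\le2|Q_1-Q_0|\,\varrho^{-s}(\lambda_i+\varrho^2)^{1/2}(\lambda_j+\varrho^2)^{1/2}.
$$
It follows that $|\langle\partial_\tau A_\tau\xi,\xi\rangle|\le2d|Q_1-Q_0|\varrho^{-s}\langle(A_\tau+\varrho^2I)\xi,\xi\rangle$. The function $r^{2/s}$ is operator convex, so $A_\tau\le(1-\tau)A^0+\tau A^1$. Integration in $\tau$ gives \eqref{order}.

(b) Let $0<s\le2$ and $L_\mu=c(\mu)^{2/s}\Delta$, where $c\ge0$ is bounded and Lipschitz for $w_\omega$. Then (H$2_s$) holds. Indeed, if $a$ is the larger of $c(\mu)^{2/s}$ and $c(\sigma)^{2/s}$, their difference is at most $Ca^{1-s/2}w_\omega(\mu,\sigma)$, and $a^{1-s/2}\le\rho^{-s}(a+\rho^2)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th2}]
Use the notation from the proof of Theorem \ref{th1}. Now \eqref{pair} holds with the given $s$ and $\delta=Ky(\tau)$. The second case of Proposition \ref{prop} gives $y(\tau)\le KM\Omega(\tau)y(\tau)$, and we conclude as in part (i) of that proof.
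\end{proof}

Remark \ref{rem} applies to Theorem \ref{th2} without change.

\begin{proof}[Proof of Theorem \ref{th3}]
This is the Holmgren argument suggested in \cite{MRS}, with the weighted estimate supplied by Lemma \ref{lem1}(iii). That estimate and \eqref{sup} give
$$
y(\tau)\le CKM\int_0^\tau G(y(t))\,dt,\qquad\tau\le\min\{T,1\}.
$$
By Osgood's lemma $y(\tau)=0$. We repeat this on the following time intervals.
\end{proof}

\section{\sc Examples of nonuniqueness}

We first show that Theorem \ref{th1}(i) is false for $p=1/2$, and hence for all smaller $p$. In the example the noise acts on the coordinate $x$, and a second coordinate $y$ stores observations of $x$ in its ternary digits. To read $N$ digits, a kernel with modulus $\ell^{-1/2}$ must have amplitude of order at most $N^{-1/2}$. This is also the accuracy with which $N$ observations determine the diffusion coefficient, so a perturbation of that size can reproduce itself.

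\begin{theorem}\label{th4}
There exist $T>0$, a Borel set $D\subset[0,T]$ and Borel functions $b(x,t)$, $\Phi(y,t)$ on $\R\times[0,T]$ with the following properties. The function $b$ is bounded together with each of its derivatives in $x$,
$$
\tfrac12\le\Phi\le\tfrac32,\qquad|\Phi(y,t)-\Phi(y',t)|\le C\ell(|y-y'|)^{-1/2}\quad\text{for }|y-y'|\le1,
$$
and the equation
\begin{equation}\label{counter}
\partial_t\mu_t=I_D(t)\Bigl(\int\Phi(y,t)\,d\mu_t\Bigr)\partial_x^2\mu_t-b(x,t)\,\partial_y\mu_t
\end{equation}
on $\R^2$ has two solutions in $\mathcal M_T$ that start from the uniform distribution $\nu$ on $[0,2\pi]\times\{0\}$.
\end{theorem}

Equation \eqref{counter} satisfies (H1) and (H2) with $m=0$ and $\omega=\ell^{-1/2}$.

\begin{proof}
\emph{Step 1. Two linear equations.} Put $N_i=2^i$ and $\delta_i=\gamma N_i^{-1/2}$, where the constant $\gamma$ is chosen in Step 2. Take $i_0\ge4$ with $\delta_{i_0}\le1/4$, and let $T=2^{1-i_0}$. For $i\ge i_0$ we call $[2^{-i},2^{1-i})$ stage $i$. Note that stage $i+1$ precedes stage $i$. Divide stage $i$ into $2N_i$ intervals of length $\tau_i=2^{-2i-1}$. They are alternately diffusion intervals and recording intervals. Number the recording intervals of stage $i$ consecutively by $n=N_i+1,\dots,2N_i$. Let $D$ be the union of all diffusion intervals.

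Let $\chi$ be the indicator function of $\{\cos>0\}$. By mollifying $\chi$, choose smooth $2\pi$-periodic functions $g_i$ such that $0\le g_i\le1$, $|g_i^{(l)}|\le C_l4^{il}$, and $g_i=\chi$ outside a fraction $4^{-i}$ of the period. On the $n$th recording interval put
$$
b(x,t)=3^{-n}\tau_i^{-1}g_i(2^ix),
$$
and put $b=0$ at all other times. On stage $i$ we have $|\partial_x^lb|\le C_l3^{-2^i}2^{2i+1}8^{il}$, which is bounded in $i$.

Let $a^0\equiv1$, and let $a^1=1+\delta_i$ on stage $i$. For $j=0,1$ let $\mu^j_t$ be the law of the process
$$
dX_t=\sqrt{2a^j(t)}\,I_D(t)\,d\mathsf W_t,\qquad dY_t=b(X_t,t)\,dt,\qquad(X_0,Y_0)\sim\nu .
$$
The process $X$ is constant on each recording interval. Let $\vartheta_n$ be the value of $2^iX$ modulo $2\pi$ on the $n$th interval, and let $\xi_n=\chi(\vartheta_n)$. Every $\vartheta_n$ is uniformly distributed on the circle.

\emph{Step 2. The observations distinguish $a^0$ from $a^1$.} If the diffusion coefficient equals $a\in[1,2]$ on stage $i$, then within this stage $(\vartheta_n)$ is a stationary random walk with Gaussian steps of variance $4^i\cdot2a\tau_i=a$. The statistic
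$$
S_i=\frac1{N_i-1}\sum_{n=N_i+1}^{2N_i-1}\xi_n\xi_{n+1}
$$
has mean $q(a)=\sum_{l\in\mathbb Z}|\hat\chi(l)|^2e^{-al^2/2}$. Since $\hat\chi(1)\ne0$, we have $q(1)-q(1+\delta_i)\ge c\delta_i$ with an absolute constant $c>0$. On functions of mean zero, the transition operator of the walk has $L^2$-norm at most $e^{-1/2}$. So for $n'>n$ the covariance of $\xi_n\xi_{n+1}$ and $\xi_{n'}\xi_{n'+1}$ is at most $e^{-(n'-n-1)/2}$ in absolute value. Hence the variance of $S_i$ is at most $C_0/N_i$, with an absolute constant $C_0$.

Put $q_i=(q(1)+q(1+\delta_i))/2$ and choose $\gamma$ so that $4C_0/(c\gamma)^2\le1/8$. By Chebyshev's inequality, the event $\{S_i<q_i\}$ has probability at most $1/8$ for $a^0$ and at least $7/8$ for $a^1$.

\emph{Step 3. The observations can be read from $Y$.} Let $t\in D$ belong to stage $i$. Outside an event of probability at most $\sum_{l\ge i}2^l4^{-l}\le1/8$, we have $g_l(\vartheta_n)=\xi_n$ for all recording intervals of all stages $l\ge i$. In that case $Y_t=\sum3^{-n}\xi_n$, where the sum is over the recording intervals preceding $t$. Thus $Y_t$ lies in the Cantor set
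$$
\mathcal C=\Bigl\{\sum_{n\ge1}3^{-n}e_n:\ e_n\in\{0,1\}\Bigr\},
$$
and its digits with $2N_i<n\le4N_i$ are the observations of stage $i+1$.

Let $\mathcal C_i$ be the set of points of $\mathcal C$ for which the statistic $S_{i+1}$, computed from these digits, is less than $q_{i+1}$. The distance between $\mathcal C_i$ and $\mathcal C\setminus\mathcal C_i$ is at least $r_i=3^{-4N_i}/2$. Put
$$
f_i(y)=\max\{0,\,1-{\rm dist}(y,\mathcal C_i)/r_i\}.
$$
By Step 2,
\begin{equation}\label{sep}
\int f_i\,d\mu^0_t\le\tfrac14,\qquad\int f_i\,d\mu^1_t\ge\tfrac34 .
\end{equation}

\emph{Step 4. The kernel.} For $t\in D$ in stage $i$ define
$$
\Phi(y,t)=1+\delta_i\,\frac{f_i(y)-\int f_i\,d\mu^0_t}{\int f_i\,d(\mu^1_t-\mu^0_t)},
$$
and let $\Phi=1$ for $t\notin D$. By \eqref{sep}, $|\Phi-1|\le2\delta_i\le1/2$. The function $\omega=\ell^{-1/2}$ increases, $\omega(r)/r$ decreases, and $\delta_i\le C\omega(r_i)$. So for $r=|y-y'|\le1$,
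$$
|\Phi(y,t)-\Phi(y',t)|\le2\delta_i\min\{1,r/r_i\}\le2\delta_i\,\frac{\omega(r)}{\omega(r_i)}\le C\omega(r).
$$
By construction, $\int\Phi\,d\mu^j_t=a^j(t)$ for $t\in D$ and $j=0,1$. Hence both flows solve \eqref{counter}. They are different by \eqref{sep}.
\end{proof}

The exponent in Theorems \ref{th2} and \ref{th3} is sharp by the mechanism found in \cite[Section 6]{MRS}.

\begin{example}\label{ex-s}
Let $0<\alpha<s\le2$, $d=1$, $m=0$ and $\omega(r)=r^\alpha$. Take a non-negative function $\varphi\in\F_\omega$ that equals a positive multiple of $|x|^\alpha$ near zero. The equation
$$
\partial_t\mu_t=a(\mu_t)\,\partial_x^2\mu_t,\qquad a(\mu)=\Bigl(\int\varphi\,d\mu\Bigr)^{2/s},
$$
satisfies (H1) and (H$2_s$) by Example \ref{ex-order}(b). The Dirac measure at zero is a stationary solution. Let $\Gamma_\tau$ be the centered Gaussian measure with variance $2\tau$. For $\tau>0$ the function $a(\Gamma_\tau)$ is positive, continuous and bounded, and it is comparable with $\tau^{\alpha/s}$ near zero. Since $\alpha/s<1$, the problem $\tau'=a(\Gamma_\tau)$, $\tau(0)=0$, has a solution that is positive for $t>0$. Then $\Gamma_{\tau(t)}$ is a second solution with the same initial measure.
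\end{example}

Finally, condition \eqref{h2b} cannot be omitted even if the drift $b$ is independent of the solution. This is why we work with the field $h$.

\begin{example}
Let $d=2$, $0<\alpha<1$, and let $J$ be the rotation by $\pi/2$. Put
$$
\varphi(x)=\min\bigl\{1,\bigl||x|^2-1\bigr|^\alpha\bigr\},\qquad
A(\mu,x)=\Bigl(1+\int\varphi\,d\mu\Bigr)Jx\otimes Jx,\qquad b(x)=-x .
$$
All assumptions of Theorem \ref{th1}(i) hold except \eqref{h2b}, which fails because $h=x\int\varphi\,d\mu$ is orthogonal to the noise. We have $Ax=0$ and $L_\mu|x|^2=2|x|^2\int\varphi\,d\mu$, and the operator commutes with rotations. Hence the uniform distributions on the circles $|x|^2=r(t)$ solve \eqref{e1} whenever
$$
r'=2r\min\{1,|r-1|^\alpha\}.
$$
With $r(0)=1$, this equation has a constant solution and an increasing one.
\end{example}

\begin{thebibliography}{99}

\bibitem{BNP} M.~Bergerhausen, P.~Nikolaev, D.~J.~Pr\"omel, Non-uniqueness for McKean--Vlasov SDEs with H\"older diffusion coefficients, arXiv:2610.15017.

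\bibitem{BRS} V.~I.~Bogachev, M.~R\"ockner, S.~V.~Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations, J. Funct. Anal. 271 (2016), 1262--1300.

\bibitem{BS} V.~I.~Bogachev, S.~V.~Shaposhnikov, Nonlinear Fokker--Planck--Kolmogorov equations, Russian Math. Surveys 79:5 (2024), 751--805.

\bibitem{CF} P.-E.~Chaudru de Raynal, N.~Frikha, Well-posedness for some non-linear SDEs and related PDE on the Wasserstein space, J. Math. Pures Appl. 159 (2022), 1--167.

\bibitem{CM} A.~Cialdea, V.~Maz'ya, Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients, J. Math. Pures Appl. 84 (2005), 1067--1100.

\bibitem{Fu} T.~Funaki, A certain class of diffusion processes associated with nonlinear parabolic equations, Z. Wahrsch. Verw. Gebiete 67 (1984), 331--348.

\bibitem{HRW} X.~Huang, P.~Ren, F.-Y.~Wang, Probability distance estimates between diffusion processes and applications to singular McKean--Vlasov SDEs, arXiv:2304.07562.

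\bibitem{LM} J.-L.~Lions, E.~Magenes, Non-homogeneous boundary value problems and applications, Vol.~I, Springer, 1972.

\bibitem{MRS} O.~A.~Manita, M.~S.~Romanov, S.~V.~Shaposhnikov, On uniqueness of solutions to nonlinear Fokker--Planck--Kolmogorov equations, Nonlinear Anal. 128 (2015), 199--226; arXiv:1407.8047.

\bibitem{MV} Yu.~Mishura, A.~Veretennikov, Existence and uniqueness theorems for solutions of McKean--Vlasov stochastic equations, Theory Probab. Math. Statist. 103 (2020), 59--101.

\bibitem{PR} A.~Pascucci, A.~Rondelli, Well-posedness of kinetic McKean--Vlasov equations, arXiv:2501.10987.

\bibitem{PRV} A.~Pascucci, A.~Rondelli, A.~Yu.~Veretennikov, Existence and uniqueness results for strongly degenerate McKean--Vlasov equations with rough coefficients, arXiv:2409.14451.

\bibitem{SV} D.~W.~Stroock, S.~R.~S.~Varadhan, Multidimensional diffusion processes, Springer, 1979.

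\bibitem{Sz} A.-S.~Sznitman, Topics in propagation of chaos, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Tr} D.~Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, Electron. J. Probab. 21 (2016), paper no.~22.

\bibitem{Zo} V.~M.~Zolotarev, Metric distances in spaces of random variables and their distributions, Math. USSR-Sb. 30 (1976), 373--401.

\end{thebibliography}

\end{document}
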